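\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ta}[1]{\langle\tau_{#1}(\theta)\rangle}
\newcommand{\tb}[1]{\langle\bar\tau_{#1}(\theta)\rangle}

\begin{document}

\title[The Descendant Recursion]{A Short Proof of the Descendant Recursion in Linearized Contact Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~He found a recursion for the genus-$0$ one-point gravitational descendants of a subcritical Stein domain, in terms of the degree $-2$ map $D$ of Bourgeois and Oancea. We give a short proof. Averaging over the base points of the Reeb orbits turns the two counts defining $D$ into the integral of a single angle form. The recursion is then one application of Stokes' theorem. The proof also corrects a constant: the factor $1/l$ in He's statement is right for the insertions $\psi^l/l!$, and must be omitted for $\psi^l$.
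\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a symplectic manifold of dimension $2n$. A moduli space of holomorphic curves in $M$ with one marked point carries an evaluation map $\ev$ and a line bundle $L$, whose fibre is the cotangent line at the marked point. For closed $M$ one sets $\psi=c_1(L)$, and calls the integrals of $\ev^*\theta\cup\psi^l$, where $\theta\in H^*(M)$, the one-point gravitational descendants.

Symplectic field theory \cite{EGH,Fabert} extends this construction to an exact filling $M$ of a contact manifold. In genus $0$ one integrates over planes asymptotic to a Reeb orbit. For $\theta\in H^*(M,\partial M)$ this gives homomorphisms
$$\ta{l}\colon HC(\partial M)\longrightarrow\Lambda$$
from linearized contact homology to its coefficient ring. Bourgeois and Oancea \cite{BO} relate the same homology to symplectic homology by an exact sequence
$$\cdots\to SH^+_{k-(n-3)}(M)\to HC_k(\partial M)\stackrel{D}{\to}HC_{k-2}(\partial M)\to\cdots.$$
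He \cite{He} discovered that applying $D$ amounts to inserting one more $\psi$. We prove his theorem in the following form.

\begin{thm}\label{main}
Suppose that $M^{2n}$, $n\ge3$, is a subcritical Stein domain. For all $c\in HC(\partial M)$, $\theta\in H^*(M,\partial M)$ and $l\ge1$,
\begin{equation}\label{rec}
\ta{l}(c)=\ta{l-1}(Dc).
\end{equation}
Equivalently, the divided descendants $\tb{l}=\frac1{l!}\ta{l}$ satisfy
\begin{equation}\label{recdiv}
\tb{l}(c)=\frac1l\,\tb{l-1}(Dc).
\end{equation}
\end{thm}

In particular $\ta{l}=\ta{0}\circ D^l$, so $D$ and the one-point Gromov--Witten invariants determine all these descendants.

\begin{rmk}\label{constant}
In \cite[Theorem 1.3]{He}, formula \eqref{recdiv} is asserted for the undivided descendants. With the definitions of $\psi^l$ and $D$ given there, which we follow, that assertion is true for $l=1$ and \emph{false for every $l\ge2$}. Together with \eqref{rec} it would force $\ta{l}=0$, which fails for the ball (Example \ref{ball}). The argument in \cite{He} is written out only for $l=1$. In general it must be applied to a section of $L^{\otimes l}$, whose phase turns $l$ times as fast, and this cancels the weight $1/l$ in the definition of $\psi^l$. Formula \eqref{rec} is also what the comparison with equivariant symplectic homology in \cite[Remark 1.4]{He} predicts. Apart from this normalization, Theorem \ref{main} is He's statement in full.
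\end{rmk}

\begin{rmk}
The recursion first appeared in \cite{He0}, for $c_1(M)=0$, as the result of an explicit computation. The general proof in \cite{He} trivializes $L$ by the asymptotic marker and counts the zeros of a section by a winding number. We keep this idea. Most of He's proof then goes into matching a real winding number with the two discrete counts defining $D$. He sorts the boundary arcs into three types, follows them through three-level buildings, and cancels fractional parts at the corners.

The averaging in Lemma \ref{average} replaces that analysis. It involves only cylinders, and it makes one of the two counts disappear. What remains needs no case distinctions, no three-level buildings and no special choice of sections. It treats all $l$ and all multiplicities of orbits at once, and applies to any exact filling without bad orbits.
\end{rmk}

\begin{rmk}
Fabert and Rossi \cite{FR} obtain related recursions in non-equivariant cylindrical contact homology. Rossi \cite{Rossi} integrates angle forms at asymptotic markers, and derives descendant recursions for curves in symplectizations from correlators that record gluing angles. Our operator $W$ is of this kind. The use of forms in place of point constraints is also familiar from Morse--Bott theory \cite{AB}. We do not know an earlier source for the identification of $W$ with $D$ by averaging.
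\end{rmk}

\begin{rmk}\label{foundations}
We work under the same foundational hypothesis as \cite[Remark 1.7]{He}, which is already needed to define the terms of the theorem. Namely, after an abstract perturbation compatible with gluing, the compactified moduli spaces are oriented weighted branched manifolds with corners of the expected dimension. The evaluation maps, the bundle $L$ and the markers are smooth on them. All counts and integrals include the weights. For Stokes' theorem in this setting see \cite{HWZ}.
\end{rmk}

Section 2 fixes the definitions, and Section 3 contains the proof.

\section{Preliminaries}

\subsection{Linearized Contact Homology}

We recall the construction of \cite{BO,BEE}. Let $M$ be an exact filling, completed by a cylindrical end and given a compatible almost complex structure. We consider the closed Reeb orbits on $\partial M$ that are contractible in $M$. We assume that they are nondegenerate and \emph{good}: the Conley--Zehnder index of each has the same parity as that of the underlying simple orbit.

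Write $S^1=\R/\Z$. For each orbit $\gamma$, let $\kappa_\gamma$ be its multiplicity and choose a base point $P_\gamma$ on its image $S_\gamma$. Different covers of a simple orbit have separate base points. The Reeb flow, rescaled in time, identifies $(S_\gamma,P_\gamma)$ with $(S^1,0)$. At a puncture asymptotic to $\gamma$, the circle of directions covers $S_\gamma$ with degree $\kappa_\gamma$. A \emph{marker} is one of the $\kappa_\gamma$ directions over $P_\gamma$. Since orbits are good, changing a marker preserves the coherent orientations \cite{BM}.

An \emph{anchored cylinder} from $\gamma$ to $\beta$ is a holomorphic map
$$u\colon\C^*\setminus\{z_1,\dots,z_k\}\longrightarrow\R\times\partial M,\qquad k\ge0,$$
with a positive puncture at $\infty$ asymptotic to $\gamma$ and a negative puncture at $0$ asymptotic to $\beta$, together with holomorphic planes in $M$ capping the remaining negative punctures $z_j$. The planes may have any index. Let $\N(\gamma,\beta)$ be the compactified space of nontrivial anchored cylinders with markers at $0$ and $\infty$, modulo reparametrization and translation. It is empty unless $\beta$ has strictly smaller action than $\gamma$.

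Fixed capping disks assign to each curve a class $A\in H_2(M)$, which is additive under gluing. By exactness the Novikov ring is $\Q[H_2(M)]$. We extend scalars to $\Lambda=\R[H_2(M)]$, which does not affect Theorem \ref{main}. Our moduli spaces contain all classes $A$ together. The symbol $\int_X\eta$ denotes the sum of the integrals over the components of $X$ of dimension $\deg\eta$, each multiplied by its $e^A$, and $\#X=\int_X1$. All such sums are finite by compactness \cite{BEHWZ}.

The group $HC(\partial M)$ is the homology of the free $\Lambda$-module on the orbits, with differential
\begin{equation}\label{diff}
\partial\gamma=\sum_\beta\frac1{\kappa_\beta}\,\#\N(\gamma,\beta)\,\beta.
\end{equation}

\subsection{Gravitational Descendants}

Take the compactified space of holomorphic planes in $M$ asymptotic to $\gamma$, with a marker and one marked point. Let $\M(\gamma)$ be the open subset on which the marked point lies in $M$, rather than in a symplectization level. Then $\ev\colon\M(\gamma)\to M$ is proper. We represent $\theta$ by a closed form with compact support, so that $\ev^*\theta$ also has compact support.

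Exactness excludes nodes and gives every component of a limit building exactly one positive puncture. A codimension-one face of $\M(\gamma)$ therefore consists of two-level buildings whose lower level is a union of planes \cite{BEHWZ}. Removing the plane $v$ that carries the marked point leaves an anchored cylinder $u$. Thus
\begin{equation}\label{faces}
\partial\M(\gamma)=\sum_\beta\frac1{\kappa_\beta}\,\N(\gamma,\beta)\times\M(\beta).
\end{equation}
Here $u$ and $v$ are glued with their markers at $\beta$ matched. Turning both markers together gives the same building, which accounts for the weight $1/\kappa_\beta$. Our orientation convention is that the faces in \eqref{faces} carry the product orientation.

Following \cite{Fabert} and \cite[Section 2.2]{He}, put $Z_0(\gamma)=\M(\gamma)$, and let $Z_l(\gamma)\subset Z_{l-1}(\gamma)$ be the zero set of a section $s_l$ of $L^{\otimes l}$. The sections are transverse to zero on all strata, and are \emph{coherent}: on each face, $s_l(u,v)=s_l(v)$. Multivalued sections are treated branch by branch. By coherence, \eqref{faces} holds with $Z_l$ in place of $\M$. Since $c_1(L^{\otimes l})=l\,c_1(L)$, the $l$-th cut is given the weight $1/l$, so that
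\begin{equation}\label{tau}
\ta{l}(\gamma)=\frac1{l!}\int_{Z_l(\gamma)}\ev^*\theta.
\end{equation}
We extend this $\Lambda$-linearly. (In \cite{He} the result is followed by the substitution $e^A\mapsto e^{-A}$, which acts on both sides of \eqref{rec} alike.) By \eqref{diff}, \eqref{faces} and Stokes' theorem,
$$\ta{l}(\partial\gamma)=\frac1{l!}\int_{\partial Z_l(\gamma)}\ev^*\theta=0,$$
so $\ta{l}$ is defined on homology. We shall prove \eqref{rec} for every choice of coherent sections. Independence of that choice then follows from $\ta{l}=\ta{0}\circ D^l$.

\subsection{Stein Domains}

A Stein domain is a regular sublevel set of an exhausting strictly plurisubharmonic Morse function on a complex manifold. It is an exact filling of its boundary. It is \emph{subcritical} if the function can be chosen without critical points of index $n$. In that case the boundary has contact forms whose orbits are all good below an arbitrarily large action bound \cite{Yau}. As in \cite[Section 2.3]{He}, the group $HC(\partial M)$ and the maps on it are computed as limits over the resulting filtered complexes.

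A given class is represented in one such complex, and curves starting at its orbits reach only orbits of smaller action. So we may fix the contact form and assume that all orbits are good. We make no other use of the Stein hypothesis.

The next example is needed only for Remark \ref{constant}. Compare \cite[Theorem 1.3]{He0}.

\begin{ex}\label{ball}
Fix $l\ge1$ and rationally independent weights $w_j$ with $w_1=1$ and $0<w_2,\dots,w_n<1/(l+1)$. Give the standard contact sphere $S^{2n-1}$ the contact form with Reeb flow $z_j\mapsto e^{iw_jt}z_j$. The map $(s,z)\mapsto(e^{w_js}z_j)_j$ identifies its symplectization with $\C^n\setminus\{0\}$, and the standard complex structure is cylindrical and compatible. Smoothing the plurisubharmonic function $e^s$ near the origin exhibits $\C^n$ as the completed ball. The orbits are the covers of the coordinate circles. They are good and of even degree, so $\partial=0$.

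Let $\gamma_k$ be the $k$-fold cover of the first circle. For a plane $v=(v_1,\dots,v_n)$ asymptotic to $\gamma_k$ with $k\le l+1$, the function $v_1$ is a polynomial of degree $k$. The other $v_j$ are $O(|z|^{kw_j})$, hence constant. The marked point and the marker single out a coordinate centred at the marked point in which $v_1$ is monic. So the unbroken curves in $\M(\gamma_{l+1})$ are
$$v(z)=q+(z^{l+1}+a_lz^l+\dots+a_1z,\,0,\dots,0),\qquad(q,a)\in\C^n\times\C^l.$$
They are regular, since the linearized operator is the standard $\bar\partial$ in each coordinate, with polynomial growth allowed.

The sections $s_k=v_1^{(k)}(0)\,dz^k$, $k\le l$, are coherent and cut out $\{a=0\}$ transversely. They have no common zero on a broken curve, because the marked plane of such a curve has $1\le\deg v_1\le l$. Hence $\ev\colon Z_l(\gamma_{l+1})\to\C^n$ is a diffeomorphism, and a small perturbation does not change its degree over the support of $\theta$. If $\theta$ is a $2n$-form of integral $1$, then
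$$\ta{l}(\gamma_{l+1})=\pm\frac1{l!}\neq0.$$
\end{ex}

\section{Proof of Main Theorem}

We begin with the chain-level formula for $D$ from \cite[Section 7.2]{BO}; see also the corrigendum \cite{BO2}. We take it in the form used in \cite[Section 3]{He}, where there are no bad orbits.

Given $u\in\N(\gamma,\beta)$, rotate the coordinate on $\C^*$ until the marker at $0$ is the ray $\R_+$. The marker at $\infty$ is then a ray $e^{2\pi i\phi(u)}\R_+$. This defines the \emph{twist}
$$\phi\colon\N(\gamma,\beta)\longrightarrow S^1.$$

A \emph{broken pair} from $\gamma$ to $\gamma'$ consists of a rigid anchored cylinder $u$ from $\gamma$ to some $\beta$, with a marker at $\gamma$ only, and a rigid anchored cylinder $u'$ from $\beta$ to $\gamma'$, with a marker at $\gamma'$ only. Following the ray of each marker to the opposite puncture gives points $\ev^-(u),\ev^+(u')\in S_\beta$. Let $\epsilon(u),\epsilon(u')\in\Lambda$ be the signed weights of the two cylinders. Forgetting one marker in \eqref{diff} gives
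\begin{equation}\label{onemarker}
\sum_u\epsilon(u)\,\beta=\partial\gamma,\qquad
\sum_{u'}\frac{\epsilon(u')}{\kappa_{\gamma'}}\,\gamma'=\frac1{\kappa_\beta}\,\partial\beta,
\end{equation}
where the sums run over the cylinders starting at $\gamma$ and at $\beta$ respectively.

For any generic choice of base points, $D$ is induced by the chain map
$$\Delta\gamma=\sum_{\gamma'}\frac1{\kappa_{\gamma'}}\bigl(\#\M_1(\gamma,\gamma')+\#\M_2(\gamma,\gamma')\bigr)\gamma',$$
where
\begin{enumerate}
\item $\M_1$ is the set $\phi^{-1}(0)$ in the one-dimensional part of $\N(\gamma,\gamma')$, counted with the sign of $d\phi$;
\item $\M_2$ is the set of broken pairs for which $P_\beta,\ev^-(u),\ev^+(u')$ are in positive cyclic order. A pair is counted with $-\epsilon(u)\epsilon(u')$, the weight of each end of $\N(\gamma,\gamma')$ obtained by gluing it.
\end{enumerate}
These conventions fix the overall sign of $D$, which is left implicit in \cite{He}.

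Now define the $\Lambda$-linear map
$$W\gamma=\sum_\beta\frac1{\kappa_\beta}\Bigl(\int_{\N(\gamma,\beta)}d\phi\Bigr)\beta.$$

\begin{lem}\label{average}
If $c$ is a cycle, then $Wc$ is a cycle representing $D[c]$.
\end{lem}

\begin{proof}
Only finitely many orbits are involved. For each of them choose $p_\gamma\in[0,1]$, independently and uniformly, and slide $P_\gamma$ forward by $\kappa_\gamma p_\gamma$. Every marker at $\gamma$ turns by $p_\gamma$, while the curves, their signs and $\partial$ are unchanged. Almost every $p$ is generic, by Sard's theorem. The resulting cycles $\Delta_pc$ lie in a finite-dimensional real vector space and all represent $D[c]$. Hence so does their mean, which we now compute.

On $\N(\gamma,\gamma')$ the twist becomes $\phi+p_\gamma-p_{\gamma'}$. So the mean of $\#\M_1$ is
$$\int_{S^1}\#\phi^{-1}(t)\,dt=\int_{\N(\gamma,\gamma')}d\phi.$$
For a broken pair, the points $P_\beta$, $\ev^-(u)$, $\ev^+(u')$ move along $S_\beta$ by $\kappa_\beta p_\beta$, $\kappa_\beta p_\gamma$, $\kappa_\beta p_{\gamma'}$. The orbits $\gamma,\beta,\gamma'$ have different actions, so these three points are independent and uniformly distributed. The pair therefore belongs to $\M_2$ with probability $\frac12$. Writing $K\beta=\beta/\kappa_\beta$ and using \eqref{onemarker}, we find that the mean of $\Delta_p$ is
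$$W-\tfrac12\,\partial K\partial.$$
The second term vanishes on $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On a plane in $\M(\gamma)$ take a coordinate $z$ in which the marked point is $0$ and the marker is $\R_+$. It is unique up to a positive factor, which we fix by requiring $|dz|=1$ in some Hermitian metric on $L$. When a cylinder $u$ is glued on top of a plane $v$, the marker of the new plane lies at angle $\phi(u)$ in the coordinate $z_v$ of $v$. The new coordinate is thus a positive multiple of $e^{-2\pi i\phi(u)}z_v$. This describes how the trivialization $dz$ of $L$ extends to the boundary.

Write $s_l=f\,dz^l$, with $f\colon Z_{l-1}(\gamma)\to\C$. Coherence of $s_l$ now says that, up to a positive factor,
\begin{equation}\label{phase}
f(u,v)=e^{2\pi il\phi(u)}f(v).
\end{equation}
Consider
$$Y(\gamma)=\{(v,t)\in Z_{l-1}(\gamma)\times S^1:\ e^{-2\pi it}f(v)\in[0,\infty)\},$$
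and let $t_\gamma\colon Y(\gamma)\to S^1$ be the second projection. By transversality, $f$ is a normal coordinate along $Z_l(\gamma)$, and $Y(\gamma)$ is obtained by replacing it with polar coordinates. So $Y(\gamma)$ is a manifold with corners with one new face $S^1\times Z_l(\gamma)$. Away from that face it is identified with $Z_{l-1}(\gamma)\setminus Z_l(\gamma)$, and we orient it accordingly. By \eqref{faces} and \eqref{phase},
$$\partial Y(\gamma)=\sum_\beta\frac1{\kappa_\beta}\,\N(\gamma,\beta)\times Y(\beta)\;-\;S^1\times Z_l(\gamma),$$
where $t_\gamma=l\phi+t_\beta$ on the face indexed by $\beta$. The minus sign arises because the radial direction points inward.

Apply Stokes' theorem to the closed, compactly supported form $dt_\gamma\wedge\ev^*\theta$ on $Y(\gamma)$. On each product face, $\phi$ depends only on the first factor, and $t_\beta$ and $\ev$ only on the second. Therefore
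\begin{align*}
\int_{Z_l(\gamma)}\ev^*\theta
&=\sum_\beta\frac1{\kappa_\beta}\int_{\N(\gamma,\beta)\times Y(\beta)}(l\,d\phi+dt_\beta)\wedge\ev^*\theta\\
&=l\sum_\beta\frac1{\kappa_\beta}\int_{\N(\gamma,\beta)}d\phi\int_{Z_{l-1}(\beta)}\ev^*\theta\\
&\qquad+\sum_\beta\frac1{\kappa_\beta}\,\#\N(\gamma,\beta)\int_{Y(\beta)}dt_\beta\wedge\ev^*\theta.
\end{align*}
Let $h$ be the $\Lambda$-linear map with $h(\beta)=\frac1{l!}\int_{Y(\beta)}dt_\beta\wedge\ev^*\theta$. Dividing by $l!$ and using \eqref{tau}, we obtain the chain-level identity
$$\ta{l}=\ta{l-1}\circ W+h\circ\partial.$$
Evaluating it on a cycle and applying Lemma \ref{average} gives \eqref{rec}. Dividing \eqref{rec} by $l!$ gives \eqref{recdiv}.
\end{proof}

\begin{rmk}
Lemma \ref{average} uses that $D$ is well defined, in the sense that all generic base points give the same map on homology. This is checked by wall-crossing in \cite[Remark 3.2]{He}, and \cite{HN} treats base points for cascades in general. For completeness, here is a direct proof, which also confirms the lemma. It is a closed form of He's observation that $\M_2$ records carries in the addition of angles.

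Let $B$ be the $1$-periodic function with $B(t)=t-\frac12$ for $0<t<1$. It has slope $1$ and jumps by $-1$ at the integers. So $\int d\phi-\#\M_1$ is the weighted sum of $B(\phi)$ over the ends of the one-dimensional part of $\N(\gamma,\gamma')$. Take a broken pair, and regard $x=\ev^-(u)$ and $y=\ev^+(u')$ as distinct numbers in $(0,1)$. The pair can be glued in $\kappa_\beta$ ways, and the twists of the resulting ends are the solutions in $S^1$ of $\kappa_\beta\phi=x-y$. Summing an arithmetic progression (Hermite's identity) gives
$$\sum_{\kappa_\beta\phi=x-y}B(\phi)=B(x-y)=x-y-\tfrac12+\mathbf 1_{x<y}.$$
The last term is exactly the condition defining $\M_2$. Hence, by \eqref{onemarker},
$$(W-\Delta)\gamma=\sum_{(u,u')}\frac{\epsilon(u)\epsilon(u')}{\kappa_{\gamma'}}\bigl(y+\tfrac12-x\bigr)\gamma'=T'\partial\gamma-\partial T\gamma,$$
where
$$T\gamma=\sum_u\frac{\epsilon(u)}{\kappa_\beta}\,x(u)\,\beta,\qquad
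T'\beta=\sum_{u'}\frac{\epsilon(u')}{\kappa_{\gamma'}}\bigl(y(u')+\tfrac12\bigr)\gamma'.$$
Thus $\Delta c$ is homologous to $Wc$ for every cycle $c$, and $W$ does not depend on the base points.
\end{rmk}

\begin{rmk}
The constant can be checked by hand on the disk, which is the case $n=1$ of Example \ref{ball}. Use the complex orientations. There are no rigid cylinders. Up to translation, the anchored cylinders from $\gamma_{l+1}$ to $\gamma_l$ are the maps $z\mapsto z^l(z+e^{2\pi il\phi})$, and the twist $\phi$ identifies $\N(\gamma_{l+1},\gamma_l)$ with $S^1$. So $\#\M_1=1$ and $D\gamma_{l+1}=\frac1l\gamma_l$. Consequently
$$\ta{l-1}(D\gamma_{l+1})=\frac1l\cdot\frac1{(l-1)!}=\ta{l}(\gamma_{l+1}).$$
The factor $1/l$ between consecutive descendants is already contained in $D$.
\end{rmk}

\end{document}
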